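\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\def\cb{{\mathcal B}}
\def\be{{\mathbb E}}
\def\bg{{\mathbb G}}
\def\br{{\mathbb R}}
\def\bw{{\mathbb W}}
\def\bz{{\mathbb Z}}
\def\eps{\varepsilon}
\def\bl{\bullet}
\def\la{\langle}
\def\ra{\rangle}
\def\di{\,{\rm d}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cov}{Cov}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}

\begin{document}

\title[interacting bosons on cayley trees]
{condensation of interacting Bosons on Cayley Trees at non integer density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Bose Hubbard model on the homogeneous Cayley Tree of degree $q$, and on finite networks which look locally like it, such as the random regular graphs. For $q\geq4$ we prove that Bose Einstein condensation, in the sense of spontaneous breaking of the gauge symmetry, takes place at {\it every non integer density} and for {\it every strength of the repulsion}, in the ground state and at low temperature. The lower bound on the order parameter and the range of temperatures do not depend on the repulsion. For $q=3$ the same holds when the density is not a multiple of $1/2$. On these networks, the result establishes the prediction of Fisher, Weichman, Grinstein and Fisher that only commensurate densities can be insulating. The proof uses neither a small parameter nor reflection positivity. It rests on an inequality for the dimer model on an arbitrary bipartite graph. Together with the harmonic analysis on the tree, this inequality shows that the propagator of a gas without condensate is {\it transient}, and transience forces the quantization of the density.
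\end{abstract}

\maketitle

\section{introduction}

This paper concerns the Bose Einstein condensation (BEC) of interacting particles on the homogeneous Cayley Tree $\bg^q$ of degree $q\geq3$. On a finite network $X$ with adjacency matrix $A$, the standard model for arrays of Josephson junctions and for atoms in optical lattices is the Bose Hubbard Hamiltonian
\begin{equation}
\label{ham}
H=-\sum_{x,y\in X}A_{xy}a^\dagger_xa_y+\frac U2\sum_{x\in X}n_x(n_x-1)-\mu\sum_{x\in X}n_x-h\sum_{x\in X}(a_x+a^\dagger_x)\,.
\end{equation}
Here $n_x=a_x^\dagger a_x$, $U>0$ is the repulsion and $\mu$ is the chemical potential. The field $h>0$ breaks the gauge symmetry, and is removed after the infinite volume limit.

For $U=0$ the model reduces to the spectral theory of $A$. This pure hopping case was investigated on non homogeneous networks by Burioni et al. \cite{BCRSV}. Fidaleo \cite{F} developed the corresponding spectral theory for perturbed Cayley Trees, where the existence of locally normal states with a condensate is tied to the transience of $A$. In these works the quartic term is dropped as an approximation.\footnote{The quartic term displayed in \cite{F} couples adjacent sites. We use the customary on site repulsion of \cite{FWGF, STZ}.} The question left behind is whether the condensate survives the repulsion.

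The expected answer goes back to Fisher, Weichman, Grinstein and Fisher \cite{FWGF}. At integer density a strong repulsion produces a Mott insulator. At any other density the ground state should be superfluid, however large $U$ is. For $\bg^q$, the same phase diagram was obtained by Semerjian, Tarzia and Zamponi \cite{STZ} through a numerical solution of the cavity equations.

The rigorous results cover special regimes. On $\bz^d$, reflection positivity gives BEC for hard core particles at half filling \cite{DLS, KLS, ALSSY}. The model is solvable on the complete graph \cite{BD}, and its ground state energy tends to the mean field value when the degree diverges \cite{FPP}. The loop models which represent spin systems in zero field, including hard core particles at half filling, have long loops on trees of large degree \cite{BU, BEL} and on sparse random graphs \cite{K}. In the continuum, BEC has recently been proved for the dilute hard sphere gas \cite{O}. We know of no earlier result, on any network of bounded degree, which covers all the non integer densities and all the values of $U$.

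We obtain such a result for the Cayley Trees. For $h>0$, the {\it order parameter} $m$ and the {\it density} $\rho$ are the limits of the Gibbs expectations of $a_x$ and $n_x$, at inverse temperature $\beta$, as $X\uparrow\bg^q$. We show that these limits exist and do not depend on the shape of the network far from $x$. They are therefore also the bulk values on the random $q$--regular graphs, which is the setting of \cite{STZ}. Every density is attained by a suitable $\mu$. The main result, Theorem \ref{main}, reads as follows. {\it Let $q\geq4$, and let $I$ be a compact subset of $(0,\infty)\setminus\bz$. There are $\kappa>0$ and $\beta_0<\infty$, depending only on $q$ and $I$, such that}
\begin{equation}
\label{res}
\rho\in I\ \Longrightarrow\ m\geq\kappa\qquad\text{\it for all}\quad U>0\,,\quad 0<h\leq1\,,\quad\beta_0\leq\beta\leq\infty\,.
\end{equation}
For $q=3$ the same holds if $I$ also avoids the half integers. Letting $h\downarrow0$, we get locally normal states of the interacting gas with prescribed density and off diagonal long range order.

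The proof has three parts. First, the gas is a limit of monomer dimer models on bipartite graphs. We study these by superposing two configurations and switching them along a path. This device is classical \cite{HL, B, ALW}, and has recently been used for correlation inequalities in the dimer and quantum XY models \cite{G}. The new ingredient is Theorem \ref{key}. The path which joins two monomers visits one edge with exactly the probability it would have if it were Markovian, and it visits two edges with at most twice the Markovian probability.

Second, suppose that $m\to0$. A second moment estimate makes the propagator supermultiplicative along the geodesics. Its decay is controlled by the spherical function $\varphi_{1/2}$, which appears in \cite{F} as a Perron Frobenius weight. Comparing the two, in the spirit of an argument of Hutchcroft \cite{H} for percolation, we find that the propagator is integrable in time. Third, integrability implies that the flux of particles through an edge has bounded fluctuations. As in the theorem of Aizenman, Goldstein and Lebowitz \cite{AGL} on one dimensional charge systems, a relative of the Lieb Schultz Mattis theorem \cite{LSM}, this quantizes the density.

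Condensation is understood here as spontaneous symmetry breaking, as in \cite{STZ}. We do not prove the macroscopic occupation of one mode in the finite volume Gibbs state with $h=0$ (see \cite{LSY} for the relation between the two notions). The constants in \eqref{res} come from a compactness argument and are not explicit. The half integer densities for $q=3$, and the lattices $\bz^d$, are not covered.

\section{preliminaries}

A {\it network} is a finite set $X$ with a symmetric matrix $A$ whose entries are non negative and whose row sums are bounded by a fixed constant $D$. Weights and self loops are allowed, and $d$ is the graph distance. We write $\omega$ for the Gibbs state of \eqref{ham}, and take $1\leq\beta<\infty$ unless otherwise stated. In the basis of the occupation numbers, $e^{-\tau H}$ has non negative entries. Since $U>0$, they are dominated by $e^{C\tau}$ times those of an ideal gas with a chemical potential as negative as we please. Thus all the traces below converge.

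An {\it insertion} is an operator placed at a time $s\in\br/\beta\bz$. It is either some $a_x^\dagger$, and is called {\it black}, or some $a_x$, and is called {\it white}. For insertions $u_1,\dots,u_k$ at times $0\leq s_1<\dots<s_k<\beta$, put
$$
\la u_1\cdots u_k\ra:=\frac{\tr\big(e^{-(\beta-s_k)H}u_k\cdots u_2e^{-(s_2-s_1)H}u_1e^{-s_1H}\big)}{\tr e^{-\beta H}}\geq0\,.
$$
The order in which the insertions are written inside the bracket is immaterial. Let $m_x:=\omega(a_x)=\omega(a^\dagger_x)$. For $b$ black at $(x,s)$ and $w$ white at $(y,s+\tau)$, the {\it propagator} is
$$
G(b,w)\equiv G_{xy}(\tau):=\la bw\ra\,.
$$
It is symmetric in $x,y$ and $\beta$--periodic, with $G_{xx}(0^-)=\omega(n_x)$ and $G_{xx}(0^+)=\omega(n_x)+1$.

A {\it dipole} $e=(e^\bl,e^\circ)$ consists of a black and a white insertion. Inside a bracket, $e$ stands for both of them. For insertions $u,v$ and dipoles $e,f$, define
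\begin{equation}
\label{tqk}
\begin{split}
T(u,v)&:=\pm\big(\la uv\ra-\la u\ra\la v\ra\big)\,,\\
Q(u,e)&:=T(u,e^\circ)\la e^\bl\ra+T(u,e^\bl)\la e^\circ\ra\,,\\
K(e,f)&:=\la e^\bl f^\circ\ra\la f^\bl e^\circ\ra-\la e^\bl f^\bl\ra\la e^\circ f^\circ\ra\,.
\end{split}
\end{equation}
The sign is $+$ if $u,v$ have opposite colours, and $-$ otherwise.

The expansion of $\tr e^{-\beta H}$ in the off diagonal part of $H$ gives a probability measure on the periodic {\it trajectories} $s\mapsto(n_x(s))_{x\in X}$, with expectation $\be$. Their jumps are creations, annihilations and hops. Creations and annihilations at $x$ each have intensity $hm_x$. A {\it hop} from $x$ to $y\neq x$ at time $s$ is the dipole $e$ with $e^\circ$ at $(x,s)$ and $e^\bl$ at $(y,s)$. We integrate over the hops with the measure ${\rm d}e=A_{xy}\di s$. Then their factorial moment measures are $\la e_1\cdots e_k\ra\di e_1\cdots\di e_k$. A {\it cell} is the set of the hops along one oriented edge during one time interval. A {\it local function} with support $E$ is a function, bounded by $1$, of the numbers of hops in finitely many cells whose union is $E$.

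\begin{Lemma}
\label{apr}
Let $\bar n:=\max_x\omega(n_x)$.
\begin{itemize}
\item[(i)] The matrix $[G_{xy}(\tau)-m_xm_y]$ is positive semidefinite. For real $\xi$, the function $\sum\xi_x\xi_yG_{xy}(\tau)$ is convex on $(0,\beta)$. In particular $m_x^2\leq\bar n$ and $G\leq\bar n+1$.
\item[(ii)] $U\bar n^2\leq(U+D+\mu)\bar n+h\sqrt{\bar n}+1$, and $\mu\,\omega(n_x+1)\leq U\omega(n_x(n_x+1))$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) Take $B=\sum\xi_xa_x$ or $B=\sum\xi_x(a_x-m_x)$. In an eigenbasis of $H$,
$$
\tr\big(e^{-(\beta-\tau)H}Be^{-\tau H}B^*\big)=\sum_{i,j}|B_{ij}|^2e^{-(\beta-\tau)E_i-\tau E_j}\,,
$$
which is non negative and convex.

(ii) The convex function $G_{xx}$ decreases by $1$ across $(0,\beta)$. Hence
$$
\omega(a_x^\dagger[H,a_x])=G'_{xx}(\beta^-)\geq-1/\beta\,,\qquad\omega([H,a_x]a_x^\dagger)=G'_{xx}(0^+)\leq0\,.
$$
Substitute $[H,a_x]=\sum_yA_{xy}a_y+h+(\mu-Un_x)a_x$. The first inequality, at a site where $\omega(n_x)=\bar n$, gives the first claim. The second one gives the second claim after dropping non negative terms.
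\end{proof}

We need one fact from the harmonic analysis on $\bg^q$. Fix a root $o$. The operators $M_n$ on $\ell^2(\bg^q)$ which average over the spheres of radius $n$ are selfadjoint polynomials in the adjacency, and
$$
\|M_n\|=\varphi_{1/2}(n)=\Big(1+\frac{q-2}q\,n\Big)(q-1)^{-n/2}\,,
$$
see \cite{FP}, Chapter 3, and \cite{F}, Section 6.

\begin{Lemma}
\label{sph}
If the kernel $t(d(x,y))$ is positive semidefinite and summable over $y\in\bg^q$, then $|t(n)|\leq\varphi_{1/2}(n)t(0)$.
\end{Lemma}
\begin{proof}
The operator $t$ with this kernel is a norm convergent combination of the $M_k$. It is positive and commutes with $M_n$. Therefore $t(n)=(M_nt^{1/2}\delta_o,t^{1/2}\delta_o)$, while $\|t^{1/2}\delta_o\|^2=t(0)$.
\end{proof}

\section{the path joining two monomers}
\label{dim}

Let $\cb$ be a finite bipartite graph with equally many black and white vertices, edge weights $t_e\geq0$ and monomer weights $h_v\geq0$. The weight of a matching is the product of the $t_e$ over its edges and of the $h_v$ over its uncovered vertices, the {\it monomers}. Let $Z(S)$ be the total weight of the matchings of $\cb$ with the vertices in $S$ removed. We assume $Z(\emptyset)>0$ and put $\la S\ra:=Z(S)/Z(\emptyset)$. A bracket with a repeated vertex is zero. We use $G(b,w)=\la bw\ra$ and \eqref{tqk} for these brackets as well. An edge is a dipole made of its two ends.

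Paths are simple and may consist of one vertex. We write $t(P)$ for the product of the weights of the edges of $P$. Inside a bracket, $P$ stands for its vertices. Let $\pi$ be a partial pairing of a set $S$. Consider the families of vertex disjoint paths $P_i$, one joining each pair of $\pi$ and one starting at each unpaired element of $S$. Define
$$
[\pi]:=\sum_{\{P_i\}}\ \prod_it(P_i)\prod_vh_v\ \Big\la\bigcup_iP_i\Big\ra^2\,,
$$
where $v$ runs over the final vertices of the paths of the second kind. The next lemma is the usual switching principle, cf. \cite{HL, ALW}.

\begin{Lemma}
\label{sw}
If $S=S_1\sqcup S_2$, then $\la S_1\ra\la S_2\ra=\sum_\pi[\pi]$. The sum is over the partial pairings of $S$ in which each pair either has opposite colours and lies in one of the $S_i$, or has equal colours and meets both.
\end{Lemma}
\begin{proof}
Superpose a matching of $\cb-S_1$ and a matching of $\cb-S_2$. A vertex of $S$ is covered at most once, so it is an end of its component. This component is a path whose edges alternate between the two matchings. It stops either at a monomer of one of them, or at another vertex of $S$. In the latter case, parity gives the stated condition. Conversely, once these paths are given, the assignment of their edges to the two matchings is forced. On the remaining vertices the two matchings are arbitrary.
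\end{proof}

The proof applies equally to any subgraph of $\cb$. That is, a fixed set of vertices may be added to all the brackets in the identity.

\begin{Lemma}
\label{mon}
In {\rm(ii)--(iv)} below, the objects $u,e,f$, respectively $E,E'$, have no vertex in common.
\begin{itemize}
\item[(i)] $T(u,v)=\sum_{P:u\to v}t(P)\la P\ra^2\geq0$, and $\la u\ra=\sum_vh_vT(u,v)$.
\item[(ii)] In this expansion of $\la u\ra$, the paths containing the edge $e$ contribute $t_eQ(u,e)$. Moreover $|\la ue\ra-\la u\ra\la e\ra|\leq Q(u,e)$.
\item[(iii)] $|\la ef\ra-\la e\ra\la f\ra|\leq K(e,f)$ for any dipoles $e,f$.
\item[(iv)] Let $\Phi,\Phi'$ be functions of the random matching, bounded by $1$, which depend only on the edges in $E$ and $E'$ respectively. Then
$$
|\cov(\Phi,\Phi')|\leq4\sum_{e\in E,\,f\in E'}t_et_fK(e,f)\,.
$$
\end{itemize}
\end{Lemma}
\begin{proof}
(i) This is Lemma \ref{sw} for $|S|=2$ and $|S|=1$.

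(ii) Let $u$ be black, the other case being symmetric, and take $S=\{u,e^\bl,e^\circ\}$. Lemma \ref{sw} gives
\begin{align*}
Q(u,e)=\la ue^\circ\ra\la e^\bl\ra-\la ue^\bl\ra\la e^\circ\ra&=[ue^\circ]+[ue^\bl]\,,\\
\la ue\ra-\la u\ra\la e\ra&=[ue^\circ]-[ue^\bl]\,.
\end{align*}
Adding $e$ to the two paths counted by $[ue^\circ]$ or $[ue^\bl]$ produces each path from $u$ through $e$ exactly once.

(iii) Let $S$ consist of the four ends of $e,f$. The expansion of $\la e^\bl f^\bl\ra\la e^\circ f^\circ\ra$ contains only the empty pairing. That of $\la e^\bl f^\circ\ra\la f^\bl e^\circ\ra$ contains the empty pairing and the six pairings which join an end of $e$ to an end of $f$. Thus $K(e,f)$ is the sum over these six. The remaining pairings occur in both $\la ef\ra$ and $\la e\ra\la f\ra$, and cancel.

(iv) Take two independent matchings. Then $\cov(\Phi,\Phi')$ is half the expectation of $(\Phi_1-\Phi_2)(\Phi'_1-\Phi'_2)$. Exchange the two matchings on those components of their symmetric difference which contain an edge of $E$. This preserves the measure. It reverses the sign of the product unless some component contains edges of both $E$ and $E'$ (cf. \cite{B}). Each component can be split between the matchings in two ways. By the proof of (iii), the probability that $e,f$ lie in one component is therefore $2t_et_fK(e,f)$.
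\end{proof}

We come to the main inequality. Given a black vertex $u$ and a function $F\geq0$ on the black vertices, put
\begin{align}
\Xi(e,f):={}&G(u,e^\circ)G(e^\bl,f^\circ)F(f^\bl)\,,\nonumber\\
\Theta(e,f):={}&\Xi(e,f)+\Xi(f,e)\label{theta}\\
&+2\min\Big\{\sqrt{\Xi(e,f)\Xi(f,e)}\,,\ F(u)G(e^\bl,f^\circ)G(f^\bl,e^\circ)\Big\}\,.\nonumber
\end{align}
Notice that $\Theta(e,f)\leq2\Xi(e,f)+2\Xi(f,e)$.

\begin{Thm}
\label{key}
Suppose that all the monomer weights vanish. Let $u$ be black, $v$ white, and $F=G(\,\cdot\,,v)$. The measure $\bw(P):=t(P)\la P\ra^2$ on the paths from $u$ to $v$ has total mass $G(u,v)$, and for distinct edges $e,f$,
$$
\bw(e\in P)=t_eG(u,e^\circ)G(e^\bl,v)\,,\qquad\bw(e,f\in P)\leq t_et_f\Theta(e,f)\,.
$$
\end{Thm}
\begin{proof}
Replace each edge $e$ by a path $e^\bl,w',b',e^\circ$ with weights $t_e,1,1$. This changes neither $\bw$ nor the old brackets. Removing $w'$ amounts to removing $e^\circ$, and removing $b'$ amounts to removing $e^\bl$ and multiplying by $t_e$. The claims for $e,f$ are then the claims for their middle edges. So we may assume that $u$, $v$ and the ends of $e,f$ are six distinct vertices.

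Let $b$ be black and $w$ white, both different from $u,v$. By Lemma \ref{sw},
\begin{align*}
\la uvbw\ra&=[uv|bw]+[uw|bv]\,,\\
G(u,v)G(b,w)&=[uv|bw]+[ub|vw]\,,\\
G(u,w)G(b,v)&=[uw|bv]+[ub|vw]\,.
\end{align*}
For $(b,w)=e$, the last line is the formula for $\bw(e\in P)$. Put
$$
p(b,w):=[uv|bw]=\sum_Pt(P)\la P\ra\la Pbw\ra\,.
$$
Here and below, $P$ runs from $u$ to $v$. The three identities give
\begin{equation}
\label{four}
\la uvbw\ra=2p(b,w)+G(u,w)G(b,v)-G(u,v)G(b,w)\,,
\end{equation}
together with $p(b,w)\leq G(u,v)G(b,w)$. Define
$$
\Delta_{bw}(P):=t(P)^{1/2}\big(\la Pbw\ra-G(b,w)\la P\ra\big)\,.
$$
Lemma \ref{sw} in $\cb-\{b,w\}$ yields $\sum_Pt(P)\la Pbw\ra^2=\la uvbw\ra G(b,w)$. Expanding the square and using \eqref{four}, we get
\begin{equation}
\label{sq}
\sum_P\Delta_{bw}(P)^2=G(u,w)G(b,w)G(b,v)\,.
\end{equation}

Now expand $G(e^\bl,f^\circ)\la uvf^\bl e^\circ\ra$ by Lemma \ref{sw}. There are six pairings. Four of them are
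$$
[ue^\circ|e^\bl f^\circ|f^\bl v]\,,\quad[ue^\circ|e^\bl f^\bl|f^\circ v]\,,\quad
[ue^\bl|e^\circ f^\circ|f^\bl v]\,,\quad[ue^\bl|e^\circ f^\bl|f^\circ v]\,.
$$
After adding $e$ and $f$, they describe all the paths which cross first $e$ and then $f$, in either direction. The other two add up to
$$
\Lambda:=[uv|e^\bl f^\circ|f^\bl e^\circ]+[uv|e^\bl f^\bl|e^\circ f^\circ]=\sum_Pt(P)\la Pe^\bl f^\circ\ra\la Pf^\bl e^\circ\ra\,,
$$
which is symmetric in $e,f$. Summing over the two orders,
\begin{equation}
\label{two}
\frac{\bw(e,f\in P)}{t_et_f}=G(e^\bl,f^\circ)\la uvf^\bl e^\circ\ra+G(f^\bl,e^\circ)\la uve^\bl f^\circ\ra-2\Lambda\,.
\end{equation}
By \eqref{four}, the right hand side equals
$$
\Xi(e,f)+\Xi(f,e)-2\sum_P\Delta_{e^\bl f^\circ}(P)\Delta_{f^\bl e^\circ}(P)\,.
$$
By \eqref{sq} and the Schwarz inequality, the last sum is at most $\sqrt{\Xi(e,f)\Xi(f,e)}$ in modulus. This is the first alternative in \eqref{theta}. For the second one, drop $\Lambda$ from \eqref{two}, and use \eqref{four} with $p(b,w)\leq G(u,v)G(b,w)$.
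\end{proof}

\begin{Cor}
\label{sec}
Let the monomer weights be arbitrary. Let $u$ be black, let $c\geq0$ be a function on the edges, and $F=\sum_v\nu(v)G(\,\cdot\,,v)$ with $\nu\geq0$. Then
\begin{multline*}
\Big(\sum_ec_et_eG(u,e^\circ)F(e^\bl)\Big)^2\\
\leq F(u)\Big\{\sum_ec_e^2t_eG(u,e^\circ)F(e^\bl)+\sum_{e\neq f}c_ec_ft_et_f\Theta(e,f)\Big\}\,.
\end{multline*}
In addition, for black $b_i$ and white $w_i$, summing over the permutations $\sigma$,
\begin{equation}
\label{gau}
\la b_1\cdots b_kw_1\cdots w_k\ra\leq\sum_{\sigma}\prod_iG(b_i,w_{\sigma(i)})\,.
\end{equation}
\end{Cor}
\begin{proof}
Suppose first that there are no monomers. Sum the measures $\bw$ over $v$ with the weights $\nu(v)$, and apply the Schwarz inequality to $\sum_{e\in P}c_e$. The first claim follows from Theorem \ref{key}, since $\Theta$ is concave and homogeneous of degree one in $F$. By Lemma \ref{sw}, $\la S\ra\leq\sum_jG(b_1,w_j)\la S\setminus\{b_1,w_j\}\ra$ for the set $S$ in \eqref{gau}, and we conclude by induction.

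In general, adjoin a complete bipartite graph on $N+N$ new vertices, with unit weights. Join each old vertex $v$ to all the new vertices of the opposite colour with weight $h_v/\sqrt N$. An old matching with $k$ monomers of each colour extends to a perfect matching in $(N!/(N-k)!)^2(N-k)!$ ways. Its weight is thus multiplied by $N!\prod_{j<k}(1-j/N)$. As $N\to\infty$, the brackets with equally many black and white vertices converge to those of the model with monomers.
\end{proof}

\section{the correlation inequalities for the interacting gas}

We now carry Section \ref{dim} over to \eqref{ham}. For an insertion $u$ and a site $y$, let $\theta_u(y)$ be the integral of $T(u,v)$ over the insertions $v$ at $y$, of both colours and at all times.

\begin{Prop}
\label{bh}
The following hold on every network.
\begin{itemize}
\item[(i)] $T\geq0$. If $u$ is at the site $x$, then $h\sum_y\theta_u(y)=m_x$, and for $r\geq1$,
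$$
h\sum_{d(x,y)>r}\theta_u(y)\leq\sum_{d(x,y)=r}\ \sum_{d(x,y')=r+1}A_{yy'}\big(\theta_u(y)m_{y'}+\theta_u(y')m_y\big)\,.
$$
\item[(ii)] The bound \eqref{gau} holds. Moreover $|\la ue\ra-\la u\ra\la e\ra|\leq Q(u,e)$ for any hop $e$, and for any dipoles $e,f$,
$$
|\la ef\ra-\la e\ra\la f\ra|\leq K(e,f)\leq G(e^\bl,f^\circ)G(f^\bl,e^\circ)\,.
$$
\item[(iii)] Let $\Phi$ be a local function with support $E$. Let $\Phi'$ be either a local function with support $E'$, or the number of hops in a finite union of cells $E'$. If $E,E'$ are separated in space or in time, then
$$
|\cov(\Phi,\Phi')|\leq4\int_E\int_{E'}K(e,f)\di f\di e\,.
$$
\item[(iv)] Let $u$ be black, $c\geq0$ a step function on the hops, and $F=\int G(\,\cdot\,,v)\di\nu(v)$, where $\nu\geq0$ has a bounded piecewise continuous density on the white insertions. With $\Theta$ as in \eqref{theta},
\end{itemize}
\begin{multline}
\label{mom}
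\Big(\int c(e)G(u,e^\circ)F(e^\bl)\di e\Big)^2\\
\leq F(u)\Big\{\int c(e)^2G(u,e^\circ)F(e^\bl)\di e+\iint c(e)c(f)\Theta(e,f)\di e\di f\Big\}\,.
\end{multline}
\end{Prop}
\begin{proof}
We split each site into $N$ slots, each holding at most one particle. Put $L:=\lceil\beta UN\rceil$, $\eps:=\beta/L$ and $p:=e^{\eps\mu}(1+\eps A)$. For each $(x,k,l)\in X\times\{1,\dots,N\}\times\bz/L\bz$, the graph $\cb$ has a black and a white vertex, joined by an edge of weight $1$. In addition, the white vertex $(x,k,l)$ is joined to the black vertex $(y,k',l+1)$ with weight $p_{xy}/N$. For $x\neq y$ we call this a hop edge. All the monomer weights equal $\eps h/\sqrt N$.

Say that the slot $(x,k)$ is occupied at step $l$ if the edge between the two vertices $(x,k,l)$ is not in the matching. A matching then describes particles which move between slots, are created at the black monomers, and are annihilated at the white ones. The matrix elements of the second quantization $\Gamma(p)$ are given by permanents. Furthermore, $n$ particles at one site can be placed in distinct slots in $N^n\prod_{j<n}(1-j/N)$ ways. Summing over the slots, we obtain
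\begin{equation}
\label{trot}
Z(\emptyset)=\tr\big(e^{\eps h\sum a_x^\dagger}\,\Gamma(p)\,e^{\eps h\sum a_x}\,\Pi\big)^L\,,\qquad\Pi:=\prod_x\prod_{j<n_x}\Big(1-\frac jN\Big)\,.
\end{equation}
Removing the black vertex $(x,k,l)$ and summing over $k$ inserts $\sqrt Na_x^\dagger$ immediately to the right of the $l$-th factor $\Pi$. For the white vertex, it inserts $\sqrt Na_x$ immediately to its left.

Let $N\to\infty$. Since $1/N=\eps U+O(\eps^2)$, the transfer operator in \eqref{trot}, truncated to at most $N_0$ particles, is $1-\eps H+O(\eps^2)$. The truncation can be removed uniformly in $N$. Indeed, for each $\lambda$ there is $C$ such that
$$
\Pi\leq e^{-\sum n_x(n_x-1)/2N}\leq e^{\eps(C-\lambda\sum n_x)}\,.
$$
Each term of the trace, with or without insertions, is thus dominated by $e^{\beta C}$ times the same term for an ideal gas with chemical potential $\mu-\lambda$. For large $\lambda$, the ideal traces remain bounded in $N$ if we attach a factor $2$ to each initial particle and to each creation. Hence the terms in which the particle number ever exceeds $N_0$ contribute $O(2^{-N_0})$.

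It follows that $N^{|S|/2}\la S\ra$, averaged over the slots, is bounded. By the Lie product formula it converges to the bracket of the corresponding insertions at the times $\lim\eps l$, provided that no two insertions share both site and time. In that case $\la S\ra$ does not depend on the slots. The same argument applies when the weights of the hop edges in finitely many cells are multiplied by constants in $[0,1]$. So the numbers of hop edges in these cells converge in law to the numbers of hops. Their factorial moments are bounded, and thus all their moments converge too.

With this scaling, sums over the hop edges weighted by $t_e$ become integrals with respect to ${\rm d}e$. Sums over the vertices weighted by $h_v$ become $h$ times integrals over the insertions. The terms with coinciding sites and steps contribute $O(\eps)$; in the case of $\Theta$, we see this by first bounding it by $2\Xi(e,f)+2\Xi(f,e)$. All the claims are now limits of Lemma \ref{mon} and Corollary \ref{sec}. For the inequality in (i), observe that a path from $u$ which ends at distance greater than $r$ from $x$ contains a hop edge between the spheres of radii $r$ and $r+1$, and apply Lemma \ref{mon} (ii).
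\end{proof}

By continuity in the times, (ii) applies also to the dipoles $a_x^\dagger a_x$. In particular,
\begin{equation}
\label{nn}
\begin{split}
|\cov(n_x(0),n_x(\tau))|&\leq G_{xx}(\tau)G_{xx}(-\tau)\,,\\
\omega(n_x^2)&\leq2\omega(n_x)^2+\omega(n_x)\,.
\end{split}
\end{equation}

\section{the infinite volume limit}

The field $h$ screens whatever lies far from a given vertex.

\begin{Prop}
\label{loc}
Fix $D,U,h>0$ and a bounded set of values of $\mu$. There are $C,\gamma>0$, independent of $\beta$, with the following property. Let $Y$ be the restriction of a network $X$ to a ball of radius $R$. Let $x,y$, and the support $E$ of a local function $\Phi$, lie in the concentric ball of radius $r<R$. Then
\begin{align*}
|m^X_x-m^Y_x|+\sup_\tau|G^X_{xy}(\tau)-G^Y_{xy}(\tau)|&\leq Ce^{-\gamma(R-r)}\,,\\
|\be^X\Phi-\be^Y\Phi|&\leq Ce^{-\gamma(R-r)}\int_E\di e\,.
\end{align*}
\end{Prop}
\begin{proof}
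By Lemma \ref{apr}, $\bar n$ is bounded uniformly over the networks. For $u$ at the site $x$, put $\Sigma_u(k):=\sum_{d(x,y)\geq k}\theta_u(y)$. Proposition \ref{bh} (i) gives $\Sigma_u(0)\leq\sqrt{\bar n}/h$ and, for $k\geq1$,
$$
h\Sigma_u(k+2)\leq D\sqrt{\bar n}\,\big(\Sigma_u(k)-\Sigma_u(k+2)\big)\,.
$$
Hence $\Sigma_u(k)\leq Ce^{-\gamma k}$ on every network.

Multiply by $\lambda\in[0,1]$ the entries of $A$ between $Y$ and its complement, and let $E'$ be the set of the hops along these edges. At $\lambda=0$ we recover the model on $Y$. For $\lambda>0$,
$$
\lambda\partial_\lambda\la S\ra=\int_{E'}\big(\la Sf\ra-\la S\ra\la f\ra\big)\di f\,,
$$
and $\lambda\partial_\lambda\be\Phi$ is the covariance of $\Phi$ with the number of hops in $E'$. The measure ${\rm d}f$ on $E'$ carries a factor $\lambda$. By \eqref{tqk}, $K(e,f)$ is at most $\bar n+1$ times the sum of the four values of $T$ between an end of $e$ and an end of $f$. Thus Proposition \ref{bh} (ii) bounds $\partial_\lambda m_x$ and $\partial_\lambda G_{xy}$ by a constant times $\sup_u\Sigma_u(R-r)$. Proposition \ref{bh} (iii) gives the same bound for $\partial_\lambda\be\Phi$, with the extra factor $\int_E\di e$. It remains to integrate over $\lambda$.
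\end{proof}

Consequently, $m_x$, $G_{xy}$ and $\be\Phi$ converge along the balls of $\bg^q$. The limits do not depend on the centre of the balls, so they are invariant under the automorphisms of the tree. We write
$$
m:=\lim m_x\,,\qquad G_n(\tau):=\lim G_{xy}(\tau)\quad\text{for }d(x,y)=n\,,\qquad\rho:=\lim\omega(n_x)\,.
$$
For $h>0$ the ground state of a network is unique, by the Perron Frobenius Theorem. Since Proposition \ref{loc} is uniform in $\beta$, the values of $m$ and $\rho$ defined by the ground states exist too, and are the limits of the former ones as $\beta\to\infty$.

\begin{Prop}
\label{tree}
On $\bg^q$ we have the following.
\begin{itemize}
\item[(i)] The functions $G_0\pm G_n$ are non negative and convex on $(0,\beta)$, $G_0\leq\rho+1$, and $0\leq G_n-m^2\leq(\rho+1)\varphi_{1/2}(n)$.
\item[(ii)] If $c$ and $\nu$ involve finitely many sites, then \eqref{mom} holds. It holds also with $F\equiv1$.
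\item[(iii)] As $\mu$ varies, $\rho$ takes every value in $(0,\infty)$.
\end{itemize}
\end{Prop}
\begin{proof}
By Proposition \ref{bh} (i) and the Fatou Lemma, $G_n\geq m^2$ and
\begin{equation}
\label{ward}
h\sum_{y\in\bg^q}\int_0^\beta\big(G_{d(o,y)}(\tau)-m^2\big)\di\tau\leq m\,.
\end{equation}
So the kernel $G_{d(x,y)}(\tau)-m^2$ is summable for almost every $\tau$. Now (i) follows from Lemma \ref{apr}, Lemma \ref{sph} and the continuity in $\tau$.

The inequality \eqref{mom} passes to the limit by bounded convergence. Suppose $m>0$, and let $\nu$ be ${\rm d}\tau/(\beta m^2)$ at a single site $y$. By (i), $F\to1$ at each site as $y\to\infty$, which proves (ii). If $m=0$, then $G\equiv0$ by \eqref{ward} and there is nothing to prove.

The density is continuous in $\mu$, being a locally uniform limit of continuous functions. By Lemma \ref{apr} (ii) it tends to $0$ as $\mu\to-\infty$. The same lemma and \eqref{nn} give $\rho\geq\mu/2U$.
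\end{proof}

\section{the transience of the propagator in the absence of condensation}

If \eqref{res} fails, there is a sequence of the following kind.

\begin{Dfn}
A sequence of parameters $(\beta_i,U_i,\mu_i,h_i)$, with $U_i>0$ and $0<h_i\leq1$, is {\it uncondensed} if $\beta_i\to\infty$, the order parameters tend to $0$, and the densities tend to a finite limit $\rho_\infty$.
\end{Dfn}

Fix an uncondensed sequence. By Proposition \ref{tree} (i), along a subsequence the propagators converge locally uniformly on $\br\setminus\{0\}$. In this section and in the proof of Theorem \ref{quant}, $G_n$ denotes the limit. It satisfies
\begin{equation}
\label{dec}
0\leq G_n\leq G_0\,,\qquad G_n\leq(\rho_\infty+1)\varphi_{1/2}(n)\,.
\end{equation}
The functions $G_0\pm G_n$ are convex and bounded on each half line, so they are non increasing in $|\tau|$ there. By bounded convergence, \eqref{mom} holds for compactly supported $c$, both with $F\equiv1$ and with compactly supported $\nu$. Removing a cutoff, it holds also for $\nu=e^{-\eps|\tau|}\di\tau$ at one site. Put
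$$
g_n:=\int_\br G_n(\tau)\di\tau\,.
$$
For the ideal gas, the time integral of the propagator is the resolvent of $A$. The finiteness of $g_0$ is therefore the analogue of transience. We begin by doubling the rate of decay in \eqref{dec}.

\begin{Lemma}
\label{rate}
There is $C$ such that $\int_IG_r\leq C(r+1)^2(q-1)^{-r}$ for all $r\geq0$ and all intervals $I$ of length one.
\end{Lemma}
\begin{proof}
Apply \eqref{mom} with $F\equiv1$ and $u$ at $(o,0)$. Let $c$ be the indicator of the hops from the sphere of radius $r$ to the sphere of radius $r+1$ during $I$. With $a:=q(q-1)^r\int_IG_r$, we get
$$
a^2\leq a+4a\sup_{c(e)=1}\int c(f)G(e^\bl,f^\circ)\di f\,.
$$
The distances between the two spheres have the form $2j+1$ with $0\leq j\leq r$. At most $q(q-1)^j$ vertices of the inner sphere are at distance $2j+1$ from a given vertex of the outer one. By \eqref{dec}, the supremum is at most
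$$
q^2(\rho_\infty+1)\sum_{j\leq r}(q-1)^j\varphi_{1/2}(2j+1)\leq C(r+1)^2\,.
$$
Hence $a\leq1+4C(r+1)^2$.
\end{proof}

For compactly supported step functions $c,c'\geq0$ on $\br$, put $a_n(c):=\int cG_n$ and
\begin{multline*}
b_n(c,c'):=\int cc'G_n\\
+\iint c(s)c'(s')\Big(\sqrt{G_n(s)G_1(s'-s)}+\sqrt{G_n(s')G_1(s-s')}\Big)^2\di s\di s'\,.
\end{multline*}

\begin{Lemma}
\label{fek}
For every $n\geq0$ and every such $c$, $(q-1)^{n+1}a_n(c)^2\leq b_n(c,c)$.
\end{Lemma}
\begin{proof}
We may assume $a_n(c)>0$. Let $c$ be supported in $[-L,L]$. For $\eps>0$ put $F_k:=\int G_k(\tau)e^{-\eps|\tau|}\di\tau$. Then $F_n>0$, and by Lemma \ref{rate},
\begin{equation}
\label{fk}
F_k\leq C_\eps(k+1)^2(q-1)^{-k}\,.
\end{equation}
Take a geodesic $x_0,x_1,\dots$. In \eqref{mom}, place $u$ at $(x_0,0)$ and $\nu=e^{-\eps|\tau|}\di\tau$ at $x_{n+1+k}$. Give the weight $c(s)$ to the hop from $x_n$ to $x_{n+1}$ at time $s$, and zero to the other hops. Then $F(u)=F_{k+n+1}$, and $e^{-\eps L}F_k\leq F(e^\bl)\leq e^{\eps L}F_k$ on the support of $c$. The first alternative in \eqref{theta} gives
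$$
F_{k+n+1}\geq e^{-3\eps L}\,\frac{a_n(c)^2}{b_n(c,c)}\,F_k\,.
$$
Iterate this starting from $k=n$. By \eqref{fk}, the factor in front of $F_k$ cannot exceed $(q-1)^{-n-1}$. Finally let $\eps\downarrow0$.
\end{proof}

\begin{Thm}
\label{trans}
For every uncondensed sequence and every $q\geq3$, the $g_n$ are finite, and $g_n\leq(1+4g_1)(q-1)^{-n-1}$. If $q\geq4$, then
\begin{equation}
\label{g0}
g_0\leq\frac{q-1}{(q-1)^2-4}\,.
\end{equation}
\end{Thm}
\begin{proof}
Let $\gamma_L<\infty$ be the supremum of $\int_IG_1$ over the intervals $I$ of length $L$. If $c$ is the indicator of such an interval, then $b_n(c,c)\leq a_n(c)(1+4\gamma_L)$. By Lemma \ref{fek},
$$
(q-1)^{n+1}\int_IG_n\leq1+4\gamma_L\,.
$$
This proves the bound on $g_n$ in terms of $g_1$. For $n=1$ it gives $((q-1)^2-4)\gamma_L\leq1$. If $q\geq4$, we obtain $g_1\leq1/((q-1)^2-4)$, and \eqref{g0} follows.

It remains to exclude $g_1=\infty$ when $q=3$. The limits $\ell_\pm$ of $G_1$ at $\pm\infty$ exist, since $G_0\pm G_1$ are monotone on each half line. We distinguish two cases.

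Suppose $\ell_+=\ell_-=0$. The supremum $\gamma_L$ is attained on some interval. Let $c_L$ be the indicator of that interval divided by $\gamma_L$. Then $a_1(c_L)=1$ and $b_1(c_L,c_L)\leq4+1/\gamma_L$, where $\gamma_L\to\infty$. Fix $L$ and let $L'\to\infty$. We have $\int c_Lc_{L'}G_1\leq1/\gamma_{L'}\to0$, and
\begin{align*}
&\iint c_L(s)c_{L'}(s')G_1(s)G_1(s'-s)\di s\di s'\leq1\,,\\
&\iint c_L(s)c_{L'}(s')G_1(s')G_1(s-s')\di s\di s'\longrightarrow0\,.
\end{align*}
The second line holds because the probability density $c_{L'}G_1$ tends to zero uniformly, while $\int c_L(s)G_1(s-s')\di s$ is bounded and vanishes as $|s'|\to\infty$. By the Schwarz inequality, $\limsup_{L'}b_1(c_L,c_{L'})\leq1$. For $c=(c_L+c_{L'})/2$, with first $L$ and then $L'$ large, we get $a_1(c)=1$ and $b_1(c,c)\leq(4+4+2)/4+o(1)<4$. This contradicts Lemma \ref{fek}.

Suppose instead $\ell:=\max(\ell_+,\ell_-)>0$. Let $c$ be the indicator of $[0,L]$ or of $[-L,0]$, on the side where the limit is $\ell$, divided by $\ell L$. As $L\to\infty$, $a_1(c)\to1$ and $\int c^2G_1\to0$. The integrals of $G_1(s)G_1(s'-s)$ and of $G_1(s'-s)G_1(s-s')$ against $c(s)c(s')$ tend to $(\ell_++\ell_-)/2\ell\leq1$ and to $\ell_+\ell_-/\ell^2\leq1$, respectively. Repeat the proof of Lemma \ref{fek} with $n=1$, now using the second alternative in \eqref{theta}. Choosing first $L$ large and then $\eps$ small, we find for all $k$,
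$$
\tfrac89F_k^2\leq2F_{k+2}F_k+2F_{k+2}^2\,.
$$
Thus $F_{k+2}\geq F_k/3$. Since $F_1>0$, this contradicts \eqref{fk}.
\end{proof}

\section{the condensation at non integer density}

Each edge disconnects the tree. This allows us to turn transience into a constraint on the density, by the method of \cite{AGL}.

\begin{Thm}
\label{quant}
The limit density of an uncondensed sequence satisfies $\rho_\infty\in\bz$ if $q\geq4$, and $2\rho_\infty\in\bz$ if $q=3$.
\end{Thm}
\begin{proof}
For each $i$, consider the trajectories on a ball centred at $o$. We take it so large that the factor $Ce^{-\gamma(R-r)}$ of Proposition \ref{loc}, with $r=i$, is less than $1/i$. In this proof $e,f$ denote oriented edges of $\bg^q$. For $k\in\bz$, let $j_e(k)$ be the number of hops along $e$ minus the number of hops against $e$, during $(k,k+1]$.

By \eqref{gau}, each moment of the integer variables $j_e(k)$, $n_x(k)$ stays bounded as $i\to\infty$. Along a subsequence, they converge jointly in law and with all their moments. The limit process is invariant under the time shift $S$, and $\be n_x(k)=\rho_\infty$. The law of $j$ is invariant under the automorphisms of the tree. In particular $\be j_e(k)=0$. The intensity of creations and annihilations tends to zero, so in the limit
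\begin{equation}
\label{cont}
n_x(k+1)-n_x(k)=-\sum_{e\text{ leaving }x}j_e(k)\,.
\end{equation}
Put $C_{ef}(k):=\be\,j_e(0)j_f(k)$. Unless $k=0$ and $e,f$ coincide up to orientation, Proposition \ref{bh} (ii) gives
\begin{equation}
\label{cef}
|C_{ef}(k)|\leq\int_0^1\!\int_k^{k+1}\sum G_n(s'-s)G_{n'}(s-s')\di s'\di s\,.
\end{equation}
The sum has four terms, one for each choice of the directions of the two hops, and $n,n'$ are distances between an end of $e$ and an end of $f$.

We first show that the flux $J_e(N):=\sum_{0\leq k<N}j_e(k)$ does not diffuse. By \eqref{cef} and Theorem \ref{trans}, the series
$$
\sigma_{ef}:=\sum_{k\in\bz}C_{ef}(k)=\lim_N\frac1N\,\be\,J_e(N)J_f(N)
$$
converges absolutely. By \eqref{cont}, the sum of $J_f(N)$ over the edges $f$ leaving a vertex is bounded in $L^2$, whereas $\|J_e(N)\|_2=O(\sqrt N)$. Hence $f\mapsto\sigma_{ef}$ is a flow without divergence. Therefore $\sigma_{ee}$ equals the sum of $\sigma_{ef}$ over the $(q-1)^{r+1}$ edges $f$ which lie ahead of $e$ at distance $r$, oriented away from it. By \eqref{dec}, \eqref{cef} and Theorem \ref{trans}, each term is at most $C\varphi_{1/2}(r)(q-1)^{-r}$ in modulus. Letting $r\to\infty$, we get $\sigma_{ee}=0$.

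For $e=f$, the sum in \eqref{cef} is at most $4G_0(s'-s)G_0(s-s')$. Since $\sigma_{ee}=0$,
$$
\be\,J_e(N)^2=-2\sum_{k\geq1}\min(k,N)C_{ee}(k)\leq8\int_0^\infty\tau G_0(\tau)G_0(-\tau)\di\tau\,,
$$
where we used $\sum_{k\geq1}k(1-|\tau-k|)_+=\tau$. By monotonicity, $\tau G_0(\tau)\leq\int_0^\infty G_0$. Thus
\begin{equation}
\label{bdd}
\be\,J_e(N)^2\leq8\int_0^\infty G_0\int_{-\infty}^0G_0\leq2g_0^2\,.
\end{equation}

Let $\phi_e$ be a weak limit point in $L^2$ of $N^{-1}\sum_{n=1}^NJ_e(n)$. It is a function of the sequence $(j_e(k))_k$ and has mean zero. From $J_e(n)-SJ_e(n)=j_e(0)-j_e(n)$ and \eqref{bdd}, we obtain
\begin{equation}
\label{cob}
j_e(0)=\phi_e-S\phi_e\,.
\end{equation}
As $G_0$ vanishes at infinity, Proposition \ref{bh} (iii) shows that the stationary sequence $(j_e(k))_k$ is mixing. So $\phi_e$ is the only mean zero solution of \eqref{cob} among the functions of this sequence. Letting $N\to\infty$ in $J_e(N)=\phi_e-S^N\phi_e$, we get from \eqref{bdd}
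\begin{equation}
\label{var}
\be\,\phi_e^2\leq g_0^2\,.
\end{equation}

Since $j_e(0)$ is an integer, $\exp(2\pi\imath\phi_e)$ is invariant under $S$, hence constant. That is, $\phi_e\in\alpha+\bz$ almost surely, for some $\alpha\in[0,1)$. The number $\alpha$ is determined by the law of $(j_e(k))_k$, so it is the same for all the oriented edges. Reversing $e$ changes the sign of $\phi_e$. Hence $\alpha\in\{0,1/2\}$.

By \eqref{cont} and \eqref{cob}, the variable $n_x(0)-\sum_{e\text{ leaving }x}\phi_e$ is invariant under $S$, so it equals its own time average. The time average of each $\phi_e$ is $0$ by mixing, and that of $n_x$ is $\rho_\infty$ by \eqref{nn}. We conclude that
$$
\rho_\infty+q\alpha\in\bz\,.
$$
This proves the claim for $q=3$ and for even $q$. If $q\geq5$, then $g_0\leq1/3$ by \eqref{g0}. As $\alpha=1/2$ would force $|\phi_e|\geq1/2$, \eqref{var} gives $\alpha=0$.
\end{proof}

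We can now prove the main result.

\begin{Thm}
\label{main}
Let $I$ be a compact subset of $(0,\infty)\setminus\bz$ if $q\geq4$, and of $(0,\infty)\setminus\frac12\bz$ if $q=3$. There are $\kappa>0$ and $\beta_0<\infty$, depending only on $q$ and $I$, with the following property. For all $\beta\in[\beta_0,\infty]$, $U>0$, $\mu\in\br$ and $h\in(0,1]$, if the density $\rho$ of the Bose Hubbard model on $\bg^q$ belongs to $I$, then $m\geq\kappa$.
\end{Thm}
\begin{proof}
Suppose that the claim fails for finite $\beta$. Then for each $i$ there are parameters with $\beta_i\geq i$, density in $I$, and order parameter less than $1/i$. A subsequence is uncondensed with $\rho_\infty\in I$, contrary to Theorem \ref{quant}. For $\beta=\infty$, apply the result just proved to a compact neighbourhood of $I$ and let $\beta\to\infty$.
\end{proof}

Call a sequence of networks {\it locally tree like} if, for each $R$, the proportion of vertices whose ball of radius $R$ is isomorphic to that of $\bg^q$ tends to one. Examples are the $q$--regular graphs of diverging girth, typical random $q$--regular graphs, and their density zero perturbations of bounded degree.

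\begin{Cor}
With the notation of Theorem \ref{main}, fix $\rho\in I$, $U>0$ and $\beta_0\leq\beta<\infty$. For each $h\in(0,1]$ choose $\mu$ so that the density equals $\rho$.
\begin{itemize}
\item[(i)] Along every locally tree like sequence $X_k$, the mean density tends to $\rho$, and
$$
\liminf_{h\downarrow0}\lim_k\frac1{|X_k|}\sum_{x\in X_k}\omega(a_x)\geq\kappa\,.
$$
\item[(ii)] The Gibbs states of the balls of $\bg^q$ have limit points as first the radius diverges and then $h\downarrow0$. Each of them is a locally normal state $\omega_\infty$ such that, for all $x,y\in\bg^q$,
$$
\omega_\infty(n_x)=\rho\,,\qquad\omega_\infty(a_x)\geq\kappa\,,\qquad\omega_\infty(a_x^\dagger a_y)\geq\kappa^2\,.
$$
\end{itemize}
\end{Cor}
\begin{proof}
The choice of $\mu$ is possible by Proposition \ref{tree} (iii). Part (i) follows from Theorem \ref{main} and Proposition \ref{loc}, the exceptional vertices being controlled by Lemma \ref{apr}. For (ii), \eqref{nn} bounds the second moment of each $n_x$ along the limit. So the density matrices of each finite region have limit points in the trace norm, and the expectations of $a_x$ and $a_x^\dagger a_y$ converge along with them. It remains to use $G_n\geq m^2\geq\kappa^2$.
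\end{proof}

\end{document}
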